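\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\bx}{\boldsymbol\xi}
\newcommand{\bB}{\mathbf B}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Non-iterative domain decomposition for degenerate parabolic equations -- optimal error bounds without regularity assumptions}
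\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study time integrators for nonlinear diffusion equations $\dot u=Au$, $u(0)=\eta$, of gradient type that solve only one problem per subdomain and time step. We introduce an unconditionally stable additive scheme in which each subdomain stores its own flux. If the diffusivity lies between $0$ and $L$, its error with step size $h$ and overlap $\delta$ is at most $(h+\frac32Lh^2/\delta^2)\norm{A\eta}$. This holds for all times, domains and numbers of subdomains, and assumes nothing about the solution. An overlap of width $\sqrt{Lh}$ thus gives the accuracy of the implicit Euler method, also for Stefan and porous medium problems. No method that communicates over distances of order $\delta$ can improve the term $Lh^2/\delta^2$. For the singular $p$-Laplacian the scheme has order one if $4/3\le p<2$, and for the total variation flow it has order at least $2/3$. We also prove first-order convergence of the classical additive and Lie domain decomposition splittings for the Stefan and porous medium problems.

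\medskip\noindent\emph{Keywords:} domain decomposition; convergence order; additive splitting schemes; degenerate parabolic equations; gradient flows; scalability.
\end{abstract}

\section{Introduction}

An implicit time integrator for a parabolic equation requires a global elliptic solve in every step. On parallel hardware one would rather solve one small problem per subdomain, exchange data with the neighbours and move on to the next time level. The basic question about such non-iterative methods is how much accuracy they lose, and how the loss depends on the decomposition.

A standard construction is the domain decomposition operator splitting of \citet{V89} and \citet{MPRW}. Consider an evolution equation
\begin{equation}\label{eq:evol}
\dot u=Au,\qquad u(0)=\eta,
\end{equation}
and a partition of unity $\{\chi_k\}_{k=1}^q$ on subdomains with overlaps of width about $\delta$. Multiplying the flux in $A$ by $\chi_k$ gives operators $A_k$ whose sum is $A$. A step of size $h$ is then taken with, for instance, the additive scheme
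\begin{equation}\label{eq:add}
S_h=\frac1q\sum_{k=1}^q(I-qhA_k)^{-1}
\end{equation}
or the Lie scheme
\begin{equation}\label{eq:lie}
S_h=(I-hA_q)^{-1}\cdots(I-hA_1)^{-1}.
\end{equation}
\citet{HH} realized the $A_k$ as maximal dissipative operators by means of weighted Sobolev spaces. For linear diffusion they proved that \eqref{eq:add} has order one, provided that the functions $A_k^2u$ are bounded.

That analysis leaves two problems. The first is nonlinear, degenerate diffusion, where solutions have free boundaries and little regularity. \citet{EH18,EH22} proved convergence of the splittings in this setting, without an order. \citet{ES} obtained order $1/2$ for a randomized splitting under additional regularity assumptions, and \citet{EH26} proved convergence of iterative space-time decompositions. By contrast, the implicit Euler method has an error of at most $h\norm{A\eta}$ for every convex gradient flow; see \citet{Rulla} and \citet{NSV}. As far as we know, no non-iterative decomposition method has been shown to attain this order for degenerate equations.

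The second problem is scalability. The norms of $A_k^2u$ grow as the decomposition is refined, whereas one wants to add subdomains while $h$ decreases. For linear, uniformly parabolic equations, \citet{K88} and \citet{BLR} obtained non-iterative methods with thin overlaps from the exponential decay of boundary errors on the scale $\sqrt h$. We know of no counterpart for degenerate equations.

Our first goal is to solve both problems with a single scheme. We construct an additive scheme that, for convex gradient flows with diffusivity between $0$ and $L$, satisfies
\begin{equation}\label{eq:mainintro}
\norm{u(nh)-u^n}\le\Big(h+\frac32\,\frac{Lh^2}{\delta^2}\Big)\norm{A\eta}\qquad\text{for all }h>0,\ n\ge0
\end{equation}
(Theorem~\ref{thm:main}). The second term cannot be improved by any method that communicates over distances of order $\delta$, even for the heat equation (Theorem~\ref{thm:lower}). The same scheme converges with an order for singular equations, where $L=\infty$ (Theorem~\ref{thm:singular}). Our second goal is to show that the classical schemes \eqref{eq:add} and \eqref{eq:lie} have order one for degenerate equations on a fixed decomposition (Theorem~\ref{thm:classical}). Throughout, we consider autonomous gradient flows. Advection terms are not treated.

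Several ingredients come from elsewhere. Storing one unknown per operator is the principle of the vector additive schemes described by \citet{V14}, and \citet{CTWY} decomposed the dual variable in total variation minimization. A step of our scheme resembles one preconditioned iteration of the method of \citet{CP}, and its stabilizing term plays the same role as that of \citet{DF}. The factor $3/4$ in the stability proof is known from the linearized alternating direction method of multipliers \citep{HMY}. Measuring consistency by a duality gap is an idea of \citet{NSV}.

\section{Domain decomposition of nonlinear diffusion}

Let $\Omega\subset\R^d$ be open and bounded, and set $H=L^2(\Omega)^l$ and $Y=L^2(\Omega)^m$. In both spaces we write $(\cdot,\cdot)$ and $\norm\cdot$ for the inner product and the norm. Let $D:\dom D\subset H\to Y$ be a closed, densely defined linear operator, and let $B=-D^*$. Our model problem is
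\begin{equation}\label{eq:model}
\dot u=B\sigma,\qquad \sigma\in\partial F(x,Du),\qquad u(0)=\eta .
\end{equation}
The following two assumptions are in force throughout. The first says that $D$ behaves like a first-order differential operator.

\begin{assumption}\label{as:D}
Multiplication by any Lipschitz function $\chi$ maps $\dom D$ into itself. The commutator $[D,\chi]v=D(\chi v)-\chi Dv$ is multiplication by a matrix field whose operator norm is at most $|\nabla\chi|$ almost everywhere.
\end{assumption}

Taking adjoints shows that $B$ has the same property.

\begin{assumption}\label{as:F}
The integrand $F:\Omega\times\R^m\to[0,\infty)$ is measurable in $x$ and convex in $y$, with $F(x,0)=0$ and $F(x,y)\le C(1+|y|^2)$.
\end{assumption}

We suppress $x$ and denote the convex conjugate with respect to $y$ by $F^*$. Then $F^*\ge0$, $F^*(0)=0$ and $F^*(\tau)\ge|\tau|^2/(4C)-C$. We say that \emph{the diffusivity is at most $L$} if $\nabla F$ exists and is $L$-Lipschitz in $y$. Equivalently, $F^*-|\cdot|^2/(2L)$ is convex. No positive lower bound on the diffusivity is assumed.

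\begin{example}\label{ex:grad}
Let $D=\nabla$ on $H^1_0(\Omega)$ or $H^1(\Omega)$. Then \eqref{eq:model} reads $\dot u=\dv\nabla F(\nabla u)$, with Dirichlet or Neumann conditions. The time-dependent minimal surface equation, $F(y)=\sqrt{1+|y|^2}-1$, has $L=1$. The choice $F(y)=|y|^p/p$ gives the singular $p$-Laplacian for $1<p<2$ and the total variation flow for $p=1$.
\end{example}

\begin{example}\label{ex:div}
Let $D=\dv$ on $H(\dv;\Omega)$, so that $B=\nabla$ on $H^1_0(\Omega)$, and let $\beta=F'$. Then $y=\dv u$ solves
\[
\dot y=\Delta\beta(y)\ \text{ in }\Omega,\qquad \beta(y)=0\ \text{ on }\partial\Omega .
\]
Given $y_0\in L^2(\Omega)$ with $\beta(y_0)\in H^1_0(\Omega)$, take any $\eta$ with $\dv\eta=y_0$. The quantity $\norm{A\eta}$ in \eqref{eq:mainintro} is then $\norm{\nabla\beta(y_0)}$, and error bounds for $u$ in $H$ give error bounds for $y$ in $H^{-1}(\Omega)$. The two-phase Stefan problem, $\beta(y)=\min(y,0)+\max(y-1,0)$, has $L=1$.
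\end{example}

\begin{remark}\label{rem:trunc}
The integrand $|y|^p/p$ with $p>2$ is treated by truncation. If the solution satisfies $|Du|\le M$, it also solves \eqref{eq:model} with $\nabla F(y)=\min(|y|,M)^{p-2}y$, for which $L=(p-1)M^{p-2}$. The schemes are then applied with this integrand. For the porous medium equation the maximum principle gives $M=\norm{y_0}_{L^\infty}$; see \citet{Vaz}. For the $p$-Laplacian with $p>2$, our results concern solutions with bounded gradient.
\end{remark}

\subsection{Partition of unity}\label{sec:pou}

Let $\chi_1,\dots,\chi_q$ be nonnegative Lipschitz functions with sum one, and define the subdomains $\Omega_k=\{x\in\Omega:\chi_k(x)>0\}$. We measure the overlap by a number $\delta>0$ such that
\begin{equation}\label{eq:kappa}
\kappa:=\sum_{k:\,\chi_k>0}\frac{|\nabla\chi_k|^2}{\chi_k}\le\frac1{\delta^2}\qquad\text{a.e. in }\Omega .
\end{equation}
The function $\kappa$ vanishes outside the overlaps.

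Such weights are easy to find. Let $\{\zeta_k\}$ be any Lipschitz partition of unity with $|\nabla\zeta_k|\le1/w$ and at most $N$ nonzero terms at each point. Then $\chi_k=\zeta_k^2/\sum_j\zeta_j^2$ has the same subdomains and satisfies \eqref{eq:kappa} with $\delta=w/(2N)$. Another choice is
\begin{equation}\label{eq:cubes}
\chi_j(x)=\prod_{i=1}^d\cos^2\big(\tfrac\pi2(x_i/w-j_i)\big)\quad\text{for }\max_i|x_i/w-j_i|<1,\quad j\in\mathbb Z^d,
\end{equation}
extended by zero. Here $\kappa=d\pi^2/w^2$, and with $\delta=\kappa^{-1/2}$ the subdomains have diameter at most $2\pi d\delta$.

\subsection{Analytic setting}

Write $\norm\tau_k^2=\int_\Omega\chi_k|\tau|^2\dx$, and let $W_k$ be the completion of $\dom B$ with respect to $(\norm\tau_k^2+\norm{B\tau}_k^2)^{1/2}$. By \eqref{eq:kappa} we have $\norm{[B,\chi_k]\tau}\le\delta^{-1}\norm\tau_k$. As $B$ is closed, every $\tau\in W_k$ therefore satisfies $\chi_k\tau\in\dom B$ and
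\begin{equation}\label{eq:product}
B(\chi_k\tau)=\chi_kB\tau+[B,\chi_k]\tau .
\end{equation}
In particular $\norm\tau_k=0$ implies $\norm{B\tau}_k=0$, so $W_k$ is a space of functions on $\Omega_k$.

For $\bs,\bt\in W=W_1\times\dots\times W_q$ we define
\begin{gather*}
\bB\bt=\sum_kB(\chi_k\tau_k),\qquad \norm{\bt}_\chi^2=\sum_k\norm{\tau_k}_k^2,\qquad
\Phi^*(\bt)=\sum_k\int_\Omega\chi_kF^*(\tau_k)\dx,\\
P(\bs,\bt)=\sum_k\int_\Omega\chi_k\big(B\sigma_k\cdot B\tau_k+3\kappa\,\sigma_k\cdot\tau_k\big)\dx,\qquad
Q(\bs,\bt)=(\bB\bs,\bB\bt),
\end{gather*}
and we abbreviate $P(\bt)=P(\bt,\bt)$ and $Q(\bt)=Q(\bt,\bt)$. A single function $\sigma\in\dom B$ is identified with $(\sigma,\dots,\sigma)\in W$. Then $\bB\sigma=B\sigma$, $\norm\sigma_\chi=\norm\sigma$ and $\Phi^*(\sigma)=\int_\Omega F^*(\sigma)\dx$.

The form $Q$ couples the subdomains, whereas $P$ does not. The next lemma shows that $P$ can stand in for $Q$. The essential point is that $B\tau_k$ does not appear in \eqref{eq:consistent}.

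\begin{lemma}\label{lem:forms}
For all $\bt\in W$ and $\sigma\in\dom B$,
\begin{align}
Q(\bt)&\le\tfrac43P(\bt),\label{eq:43}\\
|(P-Q)(\sigma,\bt)|&\le\big(3\delta^{-2}\norm\sigma+\delta^{-1}\norm{B\sigma}\big)\norm{\bt}_\chi .\label{eq:consistent}
\end{align}
\end{lemma}

\begin{proof}
Jensen's inequality gives $\norm{\sum_k\chi_kB\tau_k}^2\le\sum_k\norm{B\tau_k}_k^2$. Since $\nabla\chi_k=0$ almost everywhere on $\{\chi_k=0\}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:comm}
\Big\lVert\sum_k[B,\chi_k]\tau_k\Big\rVert^2\le\sum_k\int_\Omega\kappa\chi_k|\tau_k|^2\dx .
\end{equation}
Now \eqref{eq:43} follows from \eqref{eq:product} and $(a+b)^2\le\frac43(a^2+3b^2)$. When \eqref{eq:product} is inserted into $(P-Q)(\sigma,\bt)$, the terms $\chi_kB\sigma\cdot B\tau_k$ cancel, and
\[
(P-Q)(\sigma,\bt)=3\sum_k\int_\Omega\kappa\chi_k\,\sigma\cdot\tau_k\dx-\Big(B\sigma,\sum_k[B,\chi_k]\tau_k\Big).
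\]
Together with \eqref{eq:kappa} and \eqref{eq:comm}, this proves \eqref{eq:consistent}.
\end{proof}

We now define the vector field. For $v\in H$ let
\[
J_v(\tau)=\Phi^*(\tau)+(v,B\tau),\qquad \phi(v)=-\inf_{\tau\in\dom B}J_v(\tau),\qquad A=-\partial\phi .
\]
A minimizer of $J_v$ is called a \emph{flux} of $v$. The functional $\phi$ is convex, lower semicontinuous and nonnegative. By Fenchel duality it is the lower semicontinuous envelope of $v\mapsto\int_\Omega F(Dv)\dx$, $v\in\dom D$.

Hence $A$ is maximal dissipative, possibly multivalued, and densely defined. It generates a nonexpansive semigroup on $H$. For $\eta\in\dom A$ the trajectory $u$ is the unique Lipschitz solution of $\dot u\in Au$, $u(0)=\eta$; see \citet[Chapter~III]{Brezis}. We write $\norm{A\eta}$ for the least norm in $A\eta$.

If $v\in\dom D$, $\sigma\in\dom B$ and $\sigma\in\partial F(Dv)$ almost everywhere, then $\sigma$ is a flux of $v$ by Young's inequality. The following lemma therefore shows that the semigroup solution extends the usual notion of solution of \eqref{eq:model}.

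\begin{lemma}\label{lem:flux}
We have $b\in Av$ if and only if $b=B\sigma$ for a flux $\sigma$ of $v$. If the diffusivity is at most $L$ and $\sigma$ is a flux of $v$, then
\begin{equation}\label{eq:local}
\Phi^*(\bt)-\Phi^*(\sigma)+\big(v,\bB(\bt-\sigma)\big)\ge\frac1{2L}\norm{\bt-\sigma}_\chi^2\qquad\text{for all }\bt\in W.
\end{equation}
\end{lemma}

\begin{proof}
If $\sigma$ is a flux of $v$, then $\phi(w)\ge-J_w(\sigma)=\phi(v)-(B\sigma,w-v)$ for all $w$, so $B\sigma\in Av$. Conversely, let $b\in Av$. The convex functional $\Phi^*(\tau)+\frac12\norm{v-b+B\tau}^2$ is lower semicontinuous and coercive in the graph norm of $B$, so it has a minimizer $\sigma$. The optimality condition says that $\sigma$ is a flux of $w=v-b+B\sigma$. Dissipativity gives $\norm{w-v}^2=(B\sigma-b,w-v)\le0$. Thus $w=v$ and $b=B\sigma$.

To prove \eqref{eq:local}, put $\tau=\sum_k\chi_k\tau_k\in\dom B$. Jensen's inequality for the convex function $F^*-|\cdot-\,\sigma(x)|^2/(2L)$ yields
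\[
\Phi^*(\bt)+(v,\bB\bt)-\frac1{2L}\norm{\bt-\sigma}_\chi^2\ge J_v(\tau)-\frac1{2L}\norm{\tau-\sigma}^2 .
\]
The right-hand side is at least $J_v(\sigma)$, because $J_v$ is strongly convex with modulus $1/L$ and is minimized by $\sigma$.
\end{proof}

\section{Convergence analyses}

The exact solution is too rough to be inserted into the schemes. We compare them instead with discrete sequences whose properties follow from convexity alone. We write $t_n=nh$.

\subsection{Preliminaries}

Fix $s\ge1$ and $\eta\in\dom A$. Starting from $\bar u^0=\eta$, define
\begin{equation}\label{eq:comp}
w^n=(I-shA)^{-1}\bar u^n,\qquad b^n=\frac{w^n-\bar u^n}{sh}\in Aw^n,\qquad \bar u^{n+1}=\bar u^n+hb^n,
\end{equation}
and set $G_n=\phi(\bar u^n)-\phi(w^n)+(b^n,\bar u^n-w^n)\ge0$. For $s=1$ this is the implicit Euler method, and the next lemma is then the known estimate of \citet{NSV}. The case $s>1$ is needed only in Section~\ref{sec:classical}.

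\begin{lemma}\label{lem:comp}
For all $n\ge0$,
\[
\norm{b^n}\le\norm{A\eta},\qquad \sum_{j\ge0}G_j\le\frac{s^2h}2\norm{A\eta}^2,\qquad
\norm{u(t_n)-\bar u^n}^2\le\Big(s^2-\frac s2\Big)h^2\norm{A\eta}^2 .
\]
\end{lemma}

\begin{proof}
The map taking $\bar u^n$ to $\bar u^{n+1}=(1-1/s)\bar u^n+w^n/s$ is nonexpansive. Hence $\norm{b^n}\le\norm{b^0}\le\norm{A\eta}$.

The Moreau envelope $\psi(v)=\min_w\{\phi(w)+\norm{w-v}^2/(2sh)\}$ is convex and has gradient $-b^n$ at $\bar u^n$. The convexity of $\phi$ and $\psi$ gives
\[
\phi(\bar u^{n+1})\le\phi(\bar u^n)-G_n/s-h\norm{b^n}^2,\qquad \psi(\bar u^{n+1})\ge\psi(\bar u^n)-h\norm{b^n}^2 .
\]
So the nonnegative quantity $(\phi-\psi)(\bar u^n)$ decreases by at least $G_n/s$ in step $n$. Its initial value is at most $sh\norm{A\eta}^2/2$, since $\phi(\eta)-\phi(w)\le\norm{A\eta}\norm{w-\eta}$ for all $w$. This proves the second bound.

For $t=t_n+\vartheta h$ with $0\le\vartheta\le1$, let $\bar u(t)=(1-\vartheta/s)\bar u^n+(\vartheta/s)w^n$. This is the linear interpolant of the sequence. The subgradient inequalities for $\dot u\in Au$ and $b^n\in Aw^n$, followed by convexity, give
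\[
\frac12\frac{\mathrm d}{\mathrm dt}\norm{u-\bar u}^2=(\dot u-b^n,u-\bar u)\le\phi(\bar u)-\phi(w^n)+(b^n,\bar u-w^n)\le\Big(1-\frac\vartheta s\Big)G_n .
\]
Integration yields $\norm{u(t_n)-\bar u^n}^2\le(2-1/s)h\sum_jG_j$, and the third bound follows.
\end{proof}

\subsection{An additive flux splitting scheme}

The state of the scheme consists of $u^n\in H$ and local fluxes $\bs^n=(\sigma_1^n,\dots,\sigma_q^n)\in W$. One step reads
\begin{equation}\label{eq:scheme}
\left\{\begin{aligned}
\hat u^n&=u^n+h\bB\bs^n,\\
\sigma_k^{n+1}&\in\argmin_{\tau\in W_k}\Big\{\int_\Omega\chi_k\Big(F^*(\tau)+\frac h2|B(\tau-\sigma_k^n)|^2+\frac{3h\kappa}2|\tau-\sigma_k^n|^2\Big)\dx+\big(\hat u^n,B(\chi_k\tau)\big)\Big\},\\
u^{n+1}&=u^n+h\bB\bs^{n+1}.
\end{aligned}\right.
\end{equation}
The $q$ minimization problems are independent, and the $k$th one involves only data on $\Omega_k$. Each functional is convex, lower semicontinuous and coercive on $W_k$, so a minimizer exists. If there are several, any of them may be chosen. For $n\ge1$ the predictor is $\hat u^n=2u^n-u^{n-1}$, and for $q=1$ the scheme is the implicit Euler method.

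\begin{example}
In the setting of Example~\ref{ex:div}, let $y^n=\dv u^n$. For $n\ge1$ the scheme is the weak form of
\begin{gather*}
\chi_k\beta^{-1}(\sigma_k^{n+1})+h\big(3\kappa\chi_k-\nabla\cdot\chi_k\nabla\big)(\sigma_k^{n+1}-\sigma_k^n)\ni\chi_k(2y^n-y^{n-1})\quad\text{in }\Omega_k,\\
y^{n+1}=y^n+h\Delta\sum_k\chi_k\sigma_k^{n+1}.
\end{gather*}
For the Stefan problem each subdomain thus solves one scalar elliptic problem for the temperature. In Example~\ref{ex:grad} the local problems are elliptic problems in dual form.
\end{example}

We measure differences of states by
\[
E(e,\bx)=\norm e^2+h^2\big(P-\tfrac12Q\big)(\bx).
\]
By \eqref{eq:43} we have $\norm e^2+\frac13h^2P(\bx)\le E(e,\bx)\le\norm e^2+h^2P(\bx)$.

\begin{theorem}\label{thm:stab}
Let $(u^n,\bs^n)$ and $(\tilde u^n,\tilde\bs^n)$ be two solutions of \eqref{eq:scheme}. For every $h>0$, the sequence $E(u^n-\tilde u^n,\bs^n-\tilde\bs^n)$ is nonincreasing.
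\end{theorem}

\begin{proof}
Sum the optimality conditions over $k$ and insert $\hat u^n=u^{n+1}-h\bB(\bs^{n+1}-\bs^n)$. For all $\bt\in W$ this gives
\begin{equation}\label{eq:vi}
\Phi^*(\bt)-\Phi^*(\bs^{n+1})+\big(u^{n+1},\bB(\bt-\bs^{n+1})\big)+h(P-Q)(\bs^{n+1}-\bs^n,\bt-\bs^{n+1})\ge0 .
\end{equation}

Next, consider any sequence $(e^n,\bx^n)$ with $e^{n+1}=e^n+h\bB\bx^{n+1}$. Put $E_n=E(e^n,\bx^n)$ and
\[
\Lambda_n=(e^{n+1},\bB\bx^{n+1})+h(P-Q)(\bx^{n+1}-\bx^n,\bx^{n+1}).
\]
We have $2h(e^{n+1},\bB\bx^{n+1})=\norm{e^{n+1}}^2-\norm{e^n}^2+h^2Q(\bx^{n+1})$. Expanding the quadratic forms then shows that
\[
2h\Lambda_n=E_{n+1}-E_n+h^2\big(P-\tfrac34Q\big)(\bx^{n+1}-\bx^n)+\tfrac14h^2Q(\bx^{n+1}+\bx^n).
\]
The last two terms are nonnegative by \eqref{eq:43}, so
\begin{equation}\label{eq:energy}
E_{n+1}-E_n\le2h\Lambda_n .
\end{equation}
Now let $(e^n,\bx^n)$ be the difference of the two solutions. Testing \eqref{eq:vi} for each of them with the flux of the other, and adding, gives $\Lambda_n\le0$.
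\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let the diffusivity be at most $L$, let $\eta\in\dom A$ have the flux $\sigma$, and set $\mu=Lh/\delta^2$. Start the scheme \eqref{eq:scheme} from $u^0=\eta$ and $\sigma_k^0=\sigma$, and let $\bar u^n=(I-hA)^{-n}\eta$. Then, for all $h>0$ and $n\ge0$,
\begin{align}
\norm{u^n-\bar u^n}&\le\Big(\frac\mu2+\frac{9\mu^2}4\Big)^{1/2}h\norm{A\eta},\label{eq:track}\\
\norm{u(t_n)-u^n}&\le\Big(1+\frac{3\mu}2\Big)h\norm{A\eta}.\label{eq:main}
\end{align}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:flux}, each $\bar u^n$ has a unique flux $\bar\sigma^n$. It satisfies $B\bar\sigma^0=A\eta$ and $\bar u^{n+1}=\bar u^n+hB\bar\sigma^{n+1}$. Put $d^n=\bar\sigma^{n+1}-\bar\sigma^n$.

We first bound these increments. Apply \eqref{eq:local} at $\bar u^{n+1}$ with $\bt=\bar\sigma^n$ and at $\bar u^n$ with $\bt=\bar\sigma^{n+1}$. Adding the two inequalities gives
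\[
\frac1L\norm{d^n}^2\le-(\bar u^{n+1}-\bar u^n,Bd^n)=\frac h2\big(\norm{B\bar\sigma^n}^2-\norm{B\bar\sigma^{n+1}}^2-\norm{Bd^n}^2\big).
\]
Therefore
\[
\sum_{n\ge0}\Big(\frac2{Lh}\norm{d^n}^2+\norm{Bd^n}^2\Big)\le\norm{A\eta}^2 .
\]
With $\rho_n=3\delta^{-2}\norm{d^n}+\delta^{-1}\norm{Bd^n}$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:rho}
Lh\sum_{n\ge0}\rho_n^2\le\Big(\mu+\frac92\mu^2\Big)\norm{A\eta}^2 .
\end{equation}

Now let $e^n=u^n-\bar u^n$ and $\bx^n=\bs^n-\bar\sigma^n$. Then $e^{n+1}=e^n+h\bB\bx^{n+1}$, so \eqref{eq:energy} applies. Since $\Phi^*-\norm\cdot_\chi^2/(2L)$ is convex, the right-hand side of \eqref{eq:vi} may be replaced by $\norm{\bt-\bs^{n+1}}_\chi^2/(2L)$. Take $\bt=\bar\sigma^{n+1}$ in this inequality, and add \eqref{eq:local} at $\bar u^{n+1}$ with $\bt=\bs^{n+1}$. The values of $\Phi^*$ cancel, and
\begin{equation}\label{eq:key}
(e^{n+1},\bB\bx^{n+1})+h(P-Q)(\bs^{n+1}-\bs^n,\bx^{n+1})\le-\frac1L\norm{\bx^{n+1}}_\chi^2 .
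\end{equation}
We have $\bs^{n+1}-\bs^n=\bx^{n+1}-\bx^n+d^n$, and $d^n$ is a single function in $\dom B$. Hence \eqref{eq:consistent} gives
\[
\Lambda_n\le h\rho_n\norm{\bx^{n+1}}_\chi-\frac1L\norm{\bx^{n+1}}_\chi^2\le\frac{Lh^2}4\rho_n^2 .
\]
As $E_0=0$, it follows from \eqref{eq:energy} that $\norm{e^n}^2\le E_n\le\frac12Lh^3\sum_j\rho_j^2$. Together with \eqref{eq:rho}, this proves \eqref{eq:track}.

Finally, $(\mu/2+9\mu^2/4)^{1/2}\le1/6+3\mu/2$. Lemma~\ref{lem:comp} with $s=1$ gives $\norm{u(t_n)-\bar u^n}\le h\norm{A\eta}/\sqrt2$. Since $1/6+1/\sqrt2<1$, we obtain \eqref{eq:main}.
\end{proof}

For a fixed decomposition, \eqref{eq:track} shows that the splitting error is $O(h^{3/2})$. The scheme therefore has the same error as the implicit Euler method, up to a term of higher order. If instead $\delta=\sqrt{Lh}$, the error is at most $\frac52h\norm{A\eta}$. With the weights \eqref{eq:cubes}, the number of subdomains may then grow like $h^{-d/2}$.

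Rougher initial data are handled by stability.

\begin{corollary}
Let the diffusivity be at most $L$, and start \eqref{eq:scheme} from $u^0=\eta$ and $\bs^0=0$. If $\phi(\eta)<\infty$, then
\[
\norm{u(t_n)-u^n}\le4(1+\mu)\sqrt{h\phi(\eta)}\qquad\text{for all }n\ge0 .
\]
For every $\eta\in H$, the error tends to zero, uniformly in $n$, as $h\to0$ with $\mu$ bounded.
\end{corollary}

\begin{proof}
Let $\eta_h=(I-hA)^{-1}\eta$ have the flux $\sigma_h$. The subgradient inequality gives $\phi(\eta_h)+h\norm{A\eta_h}^2\le\phi(\eta)$, and \eqref{eq:local} with $\bt=0$ gives $\norm{\sigma_h}^2\le2L\phi(\eta_h)$. Hence
\[
\norm{\eta-\eta_h}=h\norm{A\eta_h}\le\sqrt{h\phi(\eta)},\qquad E(\eta_h-\eta,\sigma_h)\le(2+6\mu)h\phi(\eta).
\]
Compare with the exact and numerical solutions that start from $\eta_h$ and $(\eta_h,\sigma_h)$. By Theorems~\ref{thm:stab} and~\ref{thm:main}, the error is at most $(2+\frac32\mu+\sqrt{2+6\mu})\sqrt{h\phi(\eta)}$, which implies the first claim. The second follows because $\phi$ is finite on a dense set, and both $u(t_n)$ and $u^n$ depend nonexpansively on $\eta$.
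\end{proof}

\begin{remark}
These proofs use the locality of $B$ only through \eqref{eq:product} and \eqref{eq:comm}. They remain valid when $H$ and $Y$ are $L^2$ spaces over different measure spaces, each with its own partition of unity. This covers mass-lumped linear finite elements with $D=\nabla$.

Indeed, let $\chi_k$ act on nodal vectors by its nodal values, and on a simplex $S$ by the mean $\chi_{k,S}$ of its values at the vertices $x_i$. With nodal basis functions $\varphi_i$, we have $[D,\chi_k]v=\sum_i(\chi_k(x_i)-\chi_{k,S})v(x_i)\nabla\varphi_i$ on $S$. The vector $(\sqrt{\chi_k})_k$ has Lipschitz constant at most $1/(2\delta)$ on $S$, so
\[
\sum_{k:\,\chi_{k,S}>0}\frac{(\chi_k(x_i)-\chi_{k,S})^2}{\chi_{k,S}}\le(d+1)\frac{\diam(S)^2}{\delta^2}.
\]
By duality, \eqref{eq:comm} holds with the constant $\kappa=C/\delta^2$, where $C$ depends only on $d$ and the shape regularity. With this $\kappa$, the temporal error bounds hold for the discrete operator $A$ uniformly in the mesh size.
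\end{remark}

\subsection{A lower bound for local methods}

We say that a time stepping method has \emph{range} $\ell$ if, for every $n\ge1$ and every open set $O\subset\Omega$, the restriction of $u^n$ to $O$ is determined by the values of $\eta$ within distance $n\ell$ of $O$. The method may be nonlinear and may store any auxiliary data.

Consider \eqref{eq:scheme} for the heat equation. The new state on $O$ is determined by the old state on the subdomains that meet $O$. The scheme therefore has range $\max_k\diam\Omega_k$, which is at most $2\pi d\delta$ for the weights \eqref{eq:cubes}.

\begin{theorem}\label{thm:lower}
Let $A=L\Delta$ on $\Omega=(-1,1)^d$ with Neumann conditions, and let $\ell^2\le Lh\le\ell/6$. For every method of range $\ell$ there are a nonzero $\eta\in C_0^\infty(\Omega)$ and an $n$ with $t_n\le1/(9L)$ such that
\[
\norm{u(t_n)-u^n}\ge c\,\frac{Lh^2}{\ell^2}\norm{A\eta},
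\]
where $c>0$ depends only on $d$.
\end{theorem}

\begin{proof}
Let $n=\lceil Lh/\ell^2\rceil$ and $R=n\ell$. Then $Lh/\ell\le R\le1/3$ and $1/2\le Lt_n/R^2\le1$. Fix a nonzero $g\ge0$ in $C_0^\infty(\{|x|<1\})$, and set $\eta(x)=g(x/R)$ and $O=\{2R<|x|<3R\}$.

By the reflection principle, the solution with data $\eta$ dominates the solution of the heat equation in $\R^d$ with the same data. Scaling then gives $\norm{u(t_n)}_{L^2(O)}\ge c_1R^{d/2}$, with $c_1>0$ depending only on $d$ and $g$.

The data $\eta$ and $-\eta$ agree within distance $n\ell$ of $O$, so the method returns the same function on $O$ for both. For one of them the error is therefore at least $c_1R^{d/2}$. It remains to note that $\norm{A\eta}=LR^{d/2-2}\norm{\Delta g}_{L^2(\R^d)}$ and $R^2/L\ge Lh^2/\ell^2$.
\end{proof}

In this regime, and for subdomains of diameter comparable to $\delta$, the bound \eqref{eq:main} is thus optimal among all local methods, up to a constant. In particular, an error bound of the form $Ch\norm{A\eta}$ for small $h$ forces the range to be at least of order $\sqrt{Lh}$. The theorem concerns the range, so it does not rule out better methods for large subdomains with thinner overlaps.

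\subsection{Singular diffusion}

For $F(y)=|y|^p/p$ with $p<2$ the diffusivity is unbounded. We apply the scheme to this integrand as it stands. A regularization enters only in the proof.

\begin{theorem}\label{thm:singular}
Let $F(y)=|y|^p/p$ with $1\le p<2$, and let $\eta\in\dom A$. Start \eqref{eq:scheme} from $u^0=\eta$ and $\bs^0=0$. If $h\le\delta$ and $t_n\le T$, then
\[
\norm{u(t_n)-u^n}\le C\big(h+(h/\delta)^\nu\big),\qquad \nu=\min\Big\{1,\frac{2p}{4-p}\Big\},
\]
where $C$ depends only on $T$, $|\Omega|$, $\norm\eta$ and $\norm{A\eta}$.
\end{theorem}

\begin{proof}
For $0<\epsilon\le1$ define
\[
\tilde F(y)=\begin{cases}\epsilon^{p-2}|y|^2/2,&|y|\le\epsilon,\\ |y|^p/p-(1/p-1/2)\epsilon^p,&|y|>\epsilon .\end{cases}
\]
This integrand has diffusivity at most $L=\epsilon^{p-2}$, and $0\le F-\tilde F\le\epsilon^p$. We mark the associated objects by a tilde and put $\omega=\epsilon^p|\Omega|$. Then
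\begin{equation}\label{eq:sandwich}
\Phi^*\le\tilde\Phi^*\le\Phi^*+\omega,\qquad \tilde\phi\le\phi\le\tilde\phi+\omega .
\end{equation}
Adding two subgradient inequalities gives
\begin{equation}\label{eq:almost}
(b-\tilde b,v-\tilde v)\le\omega\qquad\text{whenever }b\in Av,\ \tilde b\in\tilde A\tilde v .
\end{equation}

Let $b$ be the element of least norm in $A\eta$, and let $\tilde\eta=(I-\tilde A)^{-1}(\eta-b)$. Then $\eta-\tilde\eta=b-\tilde A\tilde\eta$, so \eqref{eq:almost} gives $\norm{\eta-\tilde\eta}^2\le\omega$. Consequently $\norm{\tilde\eta}$ and $\norm{\tilde A\tilde\eta}$ are bounded by $C$. Again by \eqref{eq:almost}, the solution $\tilde u$ of the regularized equation with data $\tilde\eta$ satisfies
\[
\norm{u(t)-\tilde u(t)}^2\le(1+2t)\omega .
\]

Let $\bar u^n=(I-h\tilde A)^{-n}\tilde\eta$, with fluxes $\bar\sigma^n$ for $\tilde F$, and use the notation of the proof of Theorem~\ref{thm:main}. Comparing the minimizer $\bar\sigma^0$ with $\tau=0$, and using $\tilde F\le1+|y|^2$, gives
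\[
\tfrac14\norm{\bar\sigma^0}^2-|\Omega|\le\tilde\Phi^*(\bar\sigma^0)\le-(\tilde\eta,\tilde A\tilde\eta)\le C .
\]
Hence $E_0\le\omega+Ch^2(1+\delta^{-2})$.

Now add \eqref{eq:vi}, with $\bt=\bar\sigma^{n+1}$, to \eqref{eq:local} for $\tilde F$ at $\bar u^{n+1}$, with $\bt=\bs^{n+1}$. By \eqref{eq:sandwich} we obtain \eqref{eq:key} with the right-hand side $\omega-\norm{\bx^{n+1}}_\chi^2/(2L)$. As before, this implies $\Lambda_n\le\omega+\frac12Lh^2\rho_n^2$. Then \eqref{eq:energy} and \eqref{eq:rho}, the latter for $\tilde A$, give
\[
\norm{u^n-\bar u^n}^2\le E_0+2T\omega+h^2\Big(\mu+\frac92\mu^2\Big)\norm{\tilde A\tilde\eta}^2 .
\]
Lemma~\ref{lem:comp} gives $\norm{\tilde u(t_n)-\bar u^n}\le Ch$. Altogether,
\[
\norm{u(t_n)-u^n}\le C\big(h+h/\delta+\epsilon^{p/2}+\epsilon^{p-2}h^2/\delta^2\big).
\]
The choice $\epsilon=(h/\delta)^{4/(4-p)}$ makes each of the last two terms equal to $(h/\delta)^{2p/(4-p)}$.
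\end{proof}

On a fixed decomposition the scheme thus has order one for the $p$-Laplacian with $4/3\le p<2$. The same holds for the fast diffusion equation $\dot y=\Delta(|y|^{\gamma-1}y)$ with $1/3\le\gamma<1$. For the total variation flow the order is at least $2/3$. We do not know whether $\nu$ is sharp for $p<4/3$.

\subsection{The classical additive and Lie schemes}\label{sec:classical}

Let $\phi_k$ be the lower semicontinuous envelope in $H$ of $v\mapsto\int_\Omega\chi_kF(Dv)\dx$, $v\in\dom D$, and let $A_k=-\partial\phi_k$. For linear diffusion these are the Friedrichs extensions used by \citet{HH}. In Example~\ref{ex:div} they realize the splitting into the terms $\Delta(\chi_k\beta(y))$ used by \citet{EH18}. To treat both schemes at once, set
\[
(s,\theta_k)=(q,\chi_k)\ \text{ for \eqref{eq:add}},\qquad (s,\theta_k)=(1,\chi_1+\dots+\chi_k)\ \text{ for \eqref{eq:lie}}.
\]

\begin{assumption}\label{as:K}
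The diffusivity is at most $L$, and $F(y)\ge c|y|^2-C$ for some $c>0$. There is a constant $K$ such that every flux $\tau$ satisfies $[B,\theta_k]\tau\in\dom D$ for all $k$ and
\[
\sum_k\norm{R_k\tau}_k^2\le K^2\norm{B\tau}^2,\qquad\text{where }R_k\tau=[D,\theta_k]B\tau+D[B,\theta_k]\tau .
\]
\end{assumption}

This is a condition on the elliptic operator and the weights. It does not involve the solution of \eqref{eq:model}.

\begin{example}
Let $\chi_k\in W^{2,\infty}(\Omega)$. In Example~\ref{ex:div} we have $R_k\tau=2\nabla\theta_k\cdot\nabla\tau+\tau\Delta\theta_k$, so $K$ exists by Poincar\'e's inequality. Assumption~\ref{as:K} therefore holds for the Stefan problem and the truncated porous medium equation, on every bounded domain.

In Example~\ref{ex:grad} with Neumann conditions we have $R_k\tau=(\dv\tau)\nabla\theta_k+\nabla(\nabla\theta_k\cdot\tau)$. It suffices that fluxes satisfy $\norm\tau_{H^1}\le C\norm{\dv\tau}$. \citet{CM} proved this estimate on bounded convex domains, $d\ge2$, for $\nabla F(y)=\alpha(|y|)y$ with a positive $\alpha\in C^1(0,\infty)$ such that $-1<\inf t\alpha'(t)/\alpha(t)\le\sup t\alpha'(t)/\alpha(t)<\infty$. This includes the $p$-Laplacian with $p>2$, smoothly truncated above the level $M$ of Remark~\ref{rem:trunc}.
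\end{example}

\begin{theorem}\label{thm:classical}
Let Assumption~\ref{as:K} hold, let $\eta\in\dom A$, and let $S_h$ be the additive scheme \eqref{eq:add} or the Lie scheme \eqref{eq:lie}. Then, for all $h>0$ and $t_n\le T$,
\[
\norm{u(t_n)-S_h^n\eta}\le sh\Big(1+\sqrt{2+2LK^2T}\Big)\norm{A\eta}.
\]
\end{theorem}

\begin{proof}
The lower bound on $F$ implies $F^*(\tau)\le C'(1+|\tau|^2)$, so $\Phi^*$ is continuous on $Y$. If $\phi(v)<\infty$, then $\tau\mapsto(v,B\tau)$ is bounded in the norm of $Y$, and hence $v\in\dom D$. By density of $\dom B$, we then have $\phi(v)=\int_\Omega F(Dv)\dx$, and any flux of $v$ equals $\nabla F(Dv)$.

Consider the gap $g(y,\tau)=F(y)+F^*(\tau)-y\cdot\tau\ge0$. Where it is finite, it is convex in $y$ with an $L$-Lipschitz gradient. Nonnegativity then gives $|\nabla_yg|^2\le2Lg$, and so
\begin{equation}\label{eq:gapshift}
g(y+r,\tau)\le g(y,\tau)+\sqrt{2Lg(y,\tau)}\,|r|+\tfrac L2|r|^2\le2g(y,\tau)+L|r|^2 .
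\end{equation}

Let $b\in A_kv$, $\bar v\in\dom D$ and $\tau\in\dom B$. The subgradient inequality gives $(b,v-\bar v)\le\int_\Omega\chi_kF(D\bar v)\dx-\phi_k(v)$. Young's inequality gives $-(B(\chi_k\tau),v)\le\phi_k(v)+\int_\Omega\chi_kF^*(\tau)\dx$, because a continuous affine minorant of a functional also minorizes its envelope. Adding these, we obtain
\begin{equation}\label{eq:gap}
\big(b-B(\chi_k\tau),v-\bar v\big)\le\int_\Omega\chi_k\,g(D\bar v,\tau)\dx .
\end{equation}

Now take the sequence \eqref{eq:comp}, and let $\tau^n=\nabla F(Dw^n)$. Then $b^n=B\tau^n$, $g(Dw^n,\tau^n)=0$ and $G_n=\int_\Omega g(D\bar u^n,\tau^n)\dx$. Define the comparison stages
\[
\bar v_k=\bar u^n+shB(\theta_k\tau^n)=(1-\theta_k)\bar u^n+\theta_kw^n+sh[B,\theta_k]\tau^n .
\]
They belong to $\dom D$, and
\[
D\bar v_k=(1-\theta_k)D\bar u^n+\theta_kDw^n+shR_k\tau^n .
\]
Since $0\le\theta_k\le1$, the first two terms form a convex combination. This is the reason for taking $s=q$ in the additive case. Put $\Gamma_k=\int_\Omega\chi_k\,g(D\bar v_k,\tau^n)\dx$. By \eqref{eq:gapshift}, the convexity of $g$ in $y$, Assumption~\ref{as:K} and Lemma~\ref{lem:comp},
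\begin{equation}\label{eq:Gamma}
\sum_k\Gamma_k\le2G_n+LK^2s^2h^2\norm{A\eta}^2 .
\end{equation}

Let $e^n=S_h^n\eta-\bar u^n$. The stages of the additive scheme are $v_k=S_h^n\eta+qhb_k$ with $b_k\in A_kv_k$. Thus $e^n=v_k-\bar v_k-qh(b_k-B(\chi_k\tau^n))$, and \eqref{eq:gap} gives
\[
\norm{v_k-\bar v_k}^2\le\norm{e^n}^2+2qh\Gamma_k .
\]
The error $e^{n+1}$ is the mean of the differences $v_k-\bar v_k$.

For the Lie scheme, let $v_0=S_h^n\eta$ and $\bar v_0=\bar u^n$. Then $v_k=v_{k-1}+hb_k$ with $b_k\in A_kv_k$, and $\bar v_k=\bar v_{k-1}+hB(\chi_k\tau^n)$. Now \eqref{eq:gap} gives
\[
\norm{v_k-\bar v_k}^2\le\norm{v_{k-1}-\bar v_{k-1}}^2+2h\Gamma_k,
\]
and $e^{n+1}=v_q-\bar v_q$.

In both cases $\norm{e^{n+1}}^2\le\norm{e^n}^2+2h\sum_k\Gamma_k$. Summing over the time steps and using \eqref{eq:Gamma} and Lemma~\ref{lem:comp} yields
\[
\norm{e^n}^2\le2s^2h^2(1+LK^2T)\norm{A\eta}^2 .
\]
The claim follows, since $\norm{u(t_n)-\bar u^n}\le sh\norm{A\eta}$ by the same lemma.
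\end{proof}

\begin{remark}
For the porous medium equation on a $C^2$ domain, with $\chi_k\in W^{2,\infty}(\Omega)$ and $|y_0|\le M$, the operators $A_k$ need not be truncated. By the maximum principle, the sequence \eqref{eq:comp} is the same for all truncation levels above $M$, and $|D\bar u^n|,|Dw^n|\le M$. Hence $sh\norm{\Delta\tau^n}_{L^\infty}\le2M$, and the elliptic $W^{2,r}$ estimate with $r>d$ gives $sh\norm{\tau^n}_{W^{1,\infty}}\le CM$. It follows that $|D\bar v_k|\le M'$ for some $M'\ge M$ that is independent of $h$ and $n$.

Inequality \eqref{eq:gap} holds for any convex integrand, and $g(D\bar v_k,\tau^n)$ has the same value for $|y|^p/p$ as for its truncation at $M'$. Theorem~\ref{thm:classical} therefore holds for the untruncated schemes, with $L=(p-1)(M')^{p-2}$.
\end{remark}

\end{document}
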